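# Sharp Scarf bounds for nonnegative random vectors in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest value of $E(w^TX-q)_+$ over nonnegative random vectors with given mean and covariance matrix. Closed forms were known in dimension one (Scarf) and two (Guo, Qiu, Wang, Wang and Zhang). We solve the problem in every dimension $n$ for two full-dimensional classes of data, one with positive and one with negative dependence. Both include all uncorrelated vectors with nonnegative weights. For such weights the answer is a single formula with at most $n+1$ regimes. We also solve every trivariate instance with nonnegative correlations. Some restriction is unavoidable: we give a rational trivariate instance whose value cannot be expressed by radicals.

## 1. The problem and previous results

Inequalities $\ge$ and $>$ between vectors or matrices are entrywise, and $\succeq$ is the semidefinite order. Throughout,
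$$\mu\in\mathbb R^n,\quad \mu>0,\qquad C\succeq0,\qquad \Sigma:=C+\mu\mu^T\ge0 .$$
The last two conditions are necessary for feasibility. Let $\mathcal F(\mu,C)$ be the set of random vectors $X\ge0$ with mean $\mu$ and covariance $C$. For $w\in\mathbb R^n$ and $q\in\mathbb R$, put $\bar\mu=w^T\mu$ and
$$V(q)=\sup_{X\in\mathcal F(\mu,C)}E(w^TX-q)_+ .$$
Every convex two-piece linear loss reduces to this one.

The best previous results known to me are the following.

* **Closed forms.** Scarf [1] solved $n=1$. Guo et al. [2, Theorem 1] solved $n=2$ with positive weights, in six cases. For larger $n$ they give an upper bound using at most $\lfloor n/2\rfloor$ of the correlations, and ask how to use more of the covariance matrix.
* **Exact reformulations.** The general problem is NP-hard [3]. It can be written as a completely positive program (see [4]), which for $n\le3$ is a semidefinite program.
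* **Upper bounds.** Natarajan, Sim and Uichanco [5] gave a tractable upper bound in all dimensions.
* **Related problems.** Without the constraint $X\ge0$, the problem is one-dimensional [6]. With it, sharp tail bounds for sums are known when the moments are permutation symmetric [7]. There are also tractable cases when cross moments are only bounded below (see [8] and its references).

We use the bound of [5] in the following form. Let
$$\mathcal K=\{(p,\delta)\in[0,1]\times\mathbb R^n:\ -p\mu\le\delta\le(1-p)\mu,\ \ \delta\delta^T\preceq p(1-p)C\},$$
$$\Phi(p,\delta)=p(\bar\mu-q)+w^T\delta,\qquad B(q)=\max_{\mathcal K}\Phi .$$
This is the primal form of their infimal convolution of the mean–support and mean–covariance bounds.

We always have $V\le B$. Indeed, given $X\in\mathcal F(\mu,C)$, take $A=\{w^TX>q\}$, $p=P(A)$ and $\delta=\operatorname{Cov}(X,1_A)$. Then $E(w^TX-q)_+=\Phi(p,\delta)$. The linear constraints of $\mathcal K$ say that $0\le E[X1_A]\le\mu$, and the last constraint is the Cauchy–Schwarz inequality.

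## 2. New results

A *Stieltjes matrix* is a symmetric positive definite matrix with nonpositive off-diagonal entries.

**Theorem 1 (exactness).** In each of the following cases, $\mathcal F(\mu,C)$ is nonempty and $V(q)=B(q)$ for all $q$.

* (a) $n\le2$, and $w$ is arbitrary.
* (b) $n=3$, $C\ge0$, and $w$ is arbitrary.
* (c) $n$ is arbitrary, $C$ is the inverse of a Stieltjes matrix, and $w$ is arbitrary.
* (d) $n$ is arbitrary, $C$ is a Stieltjes matrix, and $Cw\ge0$.

Proposition 5 evaluates $B$ explicitly using square roots. Case (a) therefore contains the main theorem of [2] and extends it to weights of either sign.

Case (c) says that all partial correlations are nonnegative. With arbitrary positive means and variances, it covers uncorrelated variables, a common correlation $\rho\in[0,1)$, correlations $\rho^{|i-j|}$, and one-factor models with nonnegative loadings. Case (d) says that correlations are nonpositive, while each $X_i$ is nonnegatively correlated with $w^TX$.

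For nonnegative weights, (c) and (d) admit a simpler description. For $P\subseteq\{1,\dots,n\}$, let $a,b\in\mathbb R^n$ vanish outside $P$, with
$$a_P=C_{PP}^{-1}\mu_P,\qquad b_P=C_{PP}^{-1}(Cw)_P .$$
Put
$$\nu=\mu-Ca,\quad r=C(w-b),\quad \kappa=\mu^Ta,\quad \alpha=w^T\nu=(w-b)^T\mu,\quad \sigma^2=w^Tr=(w-b)^TC(w-b).$$
The vectors $\nu$ and $r$ vanish on $P$. The numbers $\alpha$ and $\sigma^2$ are the intercept and residual variance in the linear regression of $w^TX$ on $X_P$.

We build a chain of sets $P_k$, marking the quantities belonging to $P_k$ by the index $k$. Start with $P_0=\emptyset$ and $t_0=0$. If $r^k=0$, stop and set $N=k$. Otherwise set
$$t_{k+1}=\min\{\nu^k_i/r^k_i:\ r^k_i>0\},$$
and obtain $P_{k+1}$ by adding one minimizing index to $P_k$. Finally put
$$q_0=\infty,\qquad q_k=\alpha_k+\frac{1+\kappa_k}{2t_k}-\frac{t_k\sigma_k^2}{2}\quad(1\le k\le N),\qquad q_{N+1}=0 .$$

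**Theorem 2 (closed form).** Assume (c) or (d), with $w\ge0$ and $w\ne0$. The chain is well defined, $N\le n$, and $q_0\ge q_1\ge\dots\ge q_{N+1}$. For $q>0$ with $q_{k+1}\le q\le q_k$,
$$\boxed{\,V(q)=\bar\mu-q+\frac{q-\alpha_k+\sqrt{(q-\alpha_k)^2+(1+\kappa_k)\sigma_k^2}}{2(1+\kappa_k)}\,}\tag{1}$$
In case (d) the supremum is attained. In case (c) with $w>0$ it is attained by a law with $n+1$ atoms, the fewest possible for a nonsingular covariance.

For example, take uncorrelated variables and $w=(1,\dots,1)$. Order the coordinates so that $\mu_i/C_{ii}$ is nondecreasing. Then
$$t_k=\frac{\mu_k}{C_{kk}},\qquad \kappa_k=\sum_{i\le k}\frac{\mu_i^2}{C_{ii}},\qquad \alpha_k=\sum_{i>k}\mu_i,\qquad \sigma_k^2=\sum_{i>k}C_{ii}.$$

Theorem 2 also solves the pooled newsvendor problem of [2] with $n$ demands.

**Corollary 3 (ordering rule).** Under the hypotheses of Theorem 2, let $0<\eta<1$, $s^*=(1-\eta)/\eta$ and $s_k=\kappa_k+t_k^2\sigma_k^2$. If $s^*\ge s_N$, then $q=0$ minimizes $V(q)+(1-\eta)q$ over $q\ge0$. If $s_k\le s^*<s_{k+1}$, a minimizer is
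$$q^*=\alpha_k+\sigma_k\,\frac{1+2\kappa_k-s^*}{2\sqrt{s^*-\kappa_k}} .$$

The last theorem shows why hypotheses are needed once $n\ge3$.

**Theorem 4 (limits).**

1. There is an instance with $n=3$, rational data, $w>0$ and negative correlations for which $V(q)$ is not expressible by radicals over $\mathbb Q$. For this instance $V(q)<B(q)$.
2. There is an instance with $n=4$, $w=(1,1,1,1)$ and positive definite $C\ge0$ for which $V(q)<B(q)$.

Thus the dimensions in (a) and (b) are best possible, and the condition $Cw\ge0$ cannot be replaced by $w>0$ for nonpositive correlations in general. The covariance in part 1 is singular, which [2] also permits. So the theorem of [2] has no unrestricted extension by radicals even to $n=3$.

## 3. Evaluating $B$

Put $d=\Sigma w-q\mu$. For a set $I$, possibly empty, with $\Sigma_{II}$ nonsingular, and a vector $m=(\pm\mu_i)_{i\in I}$, let
$$\phi=1-m^T\Sigma_{II}^{-1}m,\qquad \psi=w^TCw+(\bar\mu-q)^2-d_I^T\Sigma_{II}^{-1}d_I .$$
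Call $(I,m)$ *valid* if $\phi\ge0$ and, for every $j$,
$$\Big|\Sigma_{jI}\Sigma_{II}^{-1}m+\sqrt{\phi/\psi}\,\big(d_j-\Sigma_{jI}\Sigma_{II}^{-1}d_I\big)\Big|\le\mu_j .$$
The second summand is omitted when $\psi=0$.

**Proposition 5.**
$$B(q)=\tfrac12\max_{(I,m)\text{ valid}}\Big(\bar\mu-q+m^T\Sigma_{II}^{-1}d_I+\sqrt{\phi\psi}\Big).$$

*Proof.* Choose Euclidean vectors $\xi_0,\dots,\xi_n$ with Gram matrix $\left(\begin{smallmatrix}1&\mu^T\\ \mu&\Sigma\end{smallmatrix}\right)$, and put $\ell=\sum_{i\ge1} w_i\xi_i-q\xi_0$. The vectors $\xi_i-\mu_i\xi_0$ are orthogonal to $\xi_0$ and have Gram matrix $C$. Hence the equations
$$2p-1=\langle h,\xi_0\rangle,\qquad 2\delta_i=\langle h,\xi_i-\mu_i\xi_0\rangle$$
map the set $\{h:\|h\|\le1,\ |\langle h,\xi_i\rangle|\le\mu_i\text{ for }i\ge1\}$ onto $\mathcal K$. Under this map, $2\Phi=\bar\mu-q+\langle h,\ell\rangle$.

The affine space $\{h:\langle h,\xi_i\rangle=m_i\text{ for }i\in I\}$ has least-norm point $h^0=\sum_{i\in I}(\Sigma_{II}^{-1}m)_i\xi_i$, with $\|h^0\|^2=1-\phi$. Let $\ell'$ be the component of $\ell$ orthogonal to all $\xi_i$ with $i\in I$, so that $\|\ell'\|^2=\psi$. Validity says that $h_{I,m}=h^0+\sqrt{\phi/\psi}\,\ell'$ is feasible. The expression in parentheses in the proposition is the value of $2\Phi$ at this point.

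Conversely, let $h$ be a maximizer of least norm. Let $I$ index a maximal linearly independent set of the $\xi_i$ whose constraints are tight at $h$, and put $m_i=\langle h,\xi_i\rangle$. On the corresponding affine space, only the ball constraint matters near $h$. If $\ell'\ne0$, then $h$ maximizes $\langle\cdot,\ell\rangle$ on that section of the ball, so $h=h_{I,m}$. If $\ell'=0$, minimality of the norm gives $h=h^0=h_{I,m}$. ∎

For $n=2$ and $w=(1,1)$, the six cases of [2] correspond to $I=\emptyset$, the four choices with $|I|=1$, and $I=\{1,2\}$ with $m=\mu$.

## 4. Three lemmas

A matrix is *completely positive* (CP) if it is a finite sum $\sum c_kc_k^T$ with $c_k\ge0$. We use three standard facts.

* **(F1)** A nonnegative positive semidefinite matrix of order at most 4 is CP [9].
* **(F2)** A Stieltjes matrix has a nonnegative inverse. Its principal submatrices and Schur complements are Stieltjes [10].
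* **(F3)** If $R\succeq0$ has nonpositive off-diagonal entries, then $Rh\ge0$ for some $h>0$. (Apply Perron–Frobenius to each irreducible block.)

The first lemma adds negatively correlated noise without leaving the orthant. Its basic step is the winner-takes-all game of the compulsive gambler process [11].

**Lemma 6.** Let $Y\ge0$ be finitely supported with mean $\mu$. Let $R\succeq0$ have nonpositive off-diagonal entries, and suppose $E[YY^T]+R\ge0$. Then there is $X\ge0$ with $E[X\mid Y]=Y$ and $E[XX^T]=E[YY^T]+R$.

*Proof.* By (F3) we may rescale the coordinates so that $R$ has nonnegative row sums.

Start with $x=Y$ and process, one at a time, the pairs $i<j$ with $R_{ij}<0$. Put $\pi_{ij}=-R_{ij}/E[Y_iY_j]\in(0,1]$. With probability $\pi_{ij}$, independently of the past, replace $(x_i,x_j)$ by $(x_i+x_j,0)$ or $(0,x_i+x_j)$, with probabilities proportional to $x_i$ and $x_j$. If both are zero, do nothing.

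Given the past, the increment is a multiple of $e_i-e_j$ whose coefficient has mean zero and variance $\pi_{ij}x_ix_j$. The second-moment matrix therefore increases by
$$\pi_{ij}E[x_ix_j]\,(e_i-e_j)(e_i-e_j)^T .$$
No other off-diagonal entry changes. So $E[x_ix_j]=E[Y_iY_j]$ still holds when the pair is processed, and the increase is $-R_{ij}(e_i-e_j)(e_i-e_j)^T$.

After all pairs are processed, it remains to add the diagonal matrix of row sums of $R$. To do so, multiply each $x_i$ by an independent nonnegative variable with mean 1 and variance $(\sum_jR_{ij})/E[x_i^2]$. ∎

The second lemma supplies a missing CP part of the covariance through a rare event.

**Lemma 7.** Suppose that $n\le2$ or that $C$ is CP. Then $\mathcal F(\mu,C)\ne\emptyset$. Moreover, if $D$ is CP and $Y\in\mathcal F(\mu,C-D)$, then $V(q)\ge E(w^TY-q)_+$.

*Proof.* If $C=\sum c_kc_k^T$ with $c_k\ge0$, take $X=\mu+\sum\zeta_kc_k$. Here the $\zeta_k$ are independent, have mean zero, and take the values $-\varepsilon$ and $1/\varepsilon$. They have variance 1, and $X\ge0$ for small $\varepsilon$. If $n\le2$ and $C$ is not CP, then $C_{12}<0$, and Lemma 6 applies with $Y=\mu$ and $R=C$.

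For $0<\varepsilon<1$, the matrix $C+(1/\varepsilon-1)D$ satisfies the same hypotheses as $C$. Choose $W\in\mathcal F(\mu,C+(1/\varepsilon-1)D)$. The mixture of $Y$ and $W$ with weights $1-\varepsilon$ and $\varepsilon$ lies in $\mathcal F(\mu,C)$. Hence $V(q)\ge(1-\varepsilon)E(w^TY-q)_+$. Let $\varepsilon\to0$. ∎

It is classical that the inverse of a Stieltjes matrix is CP (see [12]). We need a factorization that respects the signs of a prescribed vector.

**Lemma 8.** Let $K$ be Stieltjes, $C=K^{-1}$ and $\delta\in\mathbb R^n$. There is a factorization $C=\sum c_kc_k^T$ with $c_k\ge0$ such that the numbers $\gamma_k=c_k^TK\delta$ satisfy
$$\gamma_k>0\ \Rightarrow\ \operatorname{supp}c_k\subseteq\{i:\delta_i>0\},\qquad \gamma_k<0\ \Rightarrow\ \operatorname{supp}c_k\subseteq\{i:\delta_i<0\}.$$
If $\delta>0$, one can use exactly $n$ vectors, with every $\gamma_k>0$.

*Proof.* We use induction on $n$ and, for fixed $n$, on the number of nonzero off-diagonal entries of $K$. The case $n=1$ is immediate. Below, $J$ denotes the complement of $\{i\}$.

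*Case 1: $\delta>0$.* Since $\delta^TK\delta>0$, some $i$ has $(K\delta)_i>0$. Let $K'=K_{JJ}-K_{Ji}K_{iJ}/K_{ii}$, which is Stieltjes. Define $T:\mathbb R^J\to\mathbb R^n$ by $(Tx)_J=x$ and $(Tx)_i=-K_{iJ}x/K_{ii}$. Then $T\ge0$, and block elimination gives
$$C=e_ie_i^T/K_{ii}+T(K')^{-1}T^T,\qquad T^TK\delta=K'\delta_J .$$
Take $e_i/\sqrt{K_{ii}}$ together with the images under $T$ of the $n-1$ vectors for $(K',\delta_J)$. The case $\delta<0$ is symmetric.

*Case 2: some $\delta_i=0$.* The vector $c=Ce_i/\sqrt{C_{ii}}$ is nonnegative, and $c^TK\delta=0$. The matrix $C-cc^T$ is $(K_{JJ})^{-1}$ padded with zeros. Apply induction to $(K_{JJ},\delta_J)$.

*Case 3: $K_{ij}<0$ for some $i,j$ with $\delta_i>0>\delta_j$.* Put
$$u=\sqrt{|K_{ij}|/|\delta_i\delta_j|}\;\big(|\delta_j|e_i+|\delta_i|e_j\big),\qquad K'=K+uu^T .$$
Then $u^T\delta=0$, so $K'\delta=K\delta$. The matrix $K'$ is Stieltjes, $K'_{ij}=0$, and the other off-diagonal entries are unchanged. By the Sherman–Morrison formula,
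$$C=(K')^{-1}+cc^T,\qquad c=Cu/\sqrt{1+u^TCu}\ge0,\qquad c^TK\delta=0 .$$
Apply induction to $(K',\delta)$.

If none of these cases applies, $K$ is block diagonal with $\delta>0$ on one block and $\delta<0$ on the other. Treat the two blocks separately. ∎

## 5. Proof of Theorem 1(a)–(c)

Lemma 7 applies in all three cases, by (F1) and Lemma 8. Fix $(p,\delta)\in\mathcal K$. We must show that $V\ge\Phi(p,\delta)$.

If $p\in\{0,1\}$, then $\delta=0$ and the claim is clear. Otherwise put
$$v=p(1-p),\qquad y_1=\mu+\frac{\delta}{p},\qquad y_0=\mu-\frac{\delta}{1-p},\qquad R=C-\frac{\delta\delta^T}{v}\succeq0 .$$
Write $\delta=\delta^+-\delta^-$ for the decomposition into positive and negative parts. Since $y_0,y_1\ge0$ and $y_1-y_0=\delta/v$,
$$y_1\ge\delta^+/v,\qquad y_0\ge\delta^-/v .\tag{2}$$

Let $A$ be an event of probability $p$. Any $Y$ with
$$E[Y\mid A]=y_1,\qquad E[Y\mid A^c]=y_0\tag{3}$$
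has mean $\mu$ and satisfies
$$E(w^TY-q)_+\ge p(w^Ty_1-q)=\Phi(p,\delta),$$
$$\operatorname{Cov}Y=\delta\delta^T/v+p\operatorname{Cov}(Y\mid A)+(1-p)\operatorname{Cov}(Y\mid A^c).\tag{4}$$
By Lemma 7, it suffices to find $Y\ge0$ satisfying (3) such that $C-\operatorname{Cov}Y$ is CP.

Let $Y^\circ$ equal $y_1$ on $A$ and $y_0$ on $A^c$. Then $E[Y^\circ Y^{\circ T}]+R=\Sigma\ge0$. Lemma 6 and Jensen's inequality give the following.

> **(∗)** If $R$ has nonpositive off-diagonal entries, some $X\in\mathcal F(\mu,C)$ has $E(w^TX-q)_+\ge\Phi(p,\delta)$.

**Case (a).** Either $R$ is CP and $Y=Y^\circ$ works, or $R_{12}<0$ and (∗) applies.

**Case (b).** Exchanging $A$ and $A^c$ replaces $(p,\delta)$ by $(1-p,-\delta)$ and does not change the task of finding $Y$. So we may assume that $\delta$ has at most one negative entry. Consider
$$M=\begin{pmatrix}1&y_1^T\\ y_1&y_1y_1^T+R/p\end{pmatrix}\succeq0 .$$
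Let $i\ne j$. If $\delta_i\delta_j\le0$, then $R_{ij}\ge0$. Otherwise both $\delta_i$ and $\delta_j$ are positive, and (2) gives
$$(y_1)_i(y_1)_j\ge\frac{\delta_i\delta_j}{v^2}\ge\frac{\delta_i\delta_j}{pv}\ge-\frac{R_{ij}}p .$$
Thus $M\ge0$. By (F1), $M=\sum\binom{\lambda_k}{c_k}\binom{\lambda_k}{c_k}^T$ with $\lambda_k\ge0$ and $c_k\ge0$.

Given $A$, let $Y=c_k/\lambda_k$ with probability $\lambda_k^2$, for those $k$ with $\lambda_k>0$. On $A^c$, let $Y=y_0$. Then (3) holds, and (4) gives $C-\operatorname{Cov}Y=p\sum_{\lambda_k=0}c_kc_k^T$, which is CP.

**Case (c).** Take $c_k$ and $\gamma_k$ from Lemma 8. Split $C=C_++C_-+C_0$ according to the sign of $\gamma_k$, and put $\omega_\pm=\sum_{\pm\gamma_k>0}\gamma_k^2$. We have $\sum\gamma_kc_k=\delta$ and $\sum\gamma_k^2=\delta^TC^{-1}\delta$. The support conditions and the definition of $\mathcal K$ then give
$$\sum_{\pm\gamma_k>0}|\gamma_k|c_k=\delta^\pm,\qquad \omega_++\omega_-\le v .$$

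Independently of $A$, let $U_\pm$ equal $\omega_\pm c_k/(v|\gamma_k|)$ with probability $\gamma_k^2/\omega_\pm$, for those $k$ with $\pm\gamma_k>0$. If $\omega_\pm=0$, put $U_\pm=0$. Then
$$U_\pm\ge0,\qquad EU_\pm=\delta^\pm/v,\qquad E[U_\pm U_\pm^T]=\omega_\pm C_\pm/v^2 .$$
Define
$$Y=\begin{cases}y_1+\sqrt{1-p}\,(U_+-\delta^+/v)&\text{on }A,\\ y_0+\sqrt p\,(U_--\delta^-/v)&\text{on }A^c.\end{cases}$$
This satisfies (3), and $Y\ge0$ by (2). By (4),
$$v\operatorname{Cov}Y=\omega_+C_++\omega_-C_--\delta^+(\delta^-)^T-\delta^-(\delta^+)^T .$$
Consequently
$$C-\operatorname{Cov}Y=C_0+\Big(1-\frac{\omega_++\omega_-}{v}\Big)(C_++C_-)+\frac1v\sum_{\gamma_k>0>\gamma_l}\big(|\gamma_l|c_k+\gamma_kc_l\big)\big(|\gamma_l|c_k+\gamma_kc_l\big)^T ,\tag{5}$$
which is CP. ∎

## 6. Proof of Theorem 2, Theorem 1(d) and Corollary 3

The chain $P_k$ is an instance of monotone parametric pivoting for linear complementarity problems [13]. We prove what is needed directly.

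**Step 1: $b\ge0$ and $r\ge0$ for every $P$.** Let $F$ be the complement of $P$.

In case (c), put $K=C^{-1}$. From $w-b=Kr$ and $r_P=0$ we get $r_F=K_{FF}^{-1}w_F\ge0$ and $b_P=w_P-K_{PF}r_F\ge0$.

In case (d), $b_P=C_{PP}^{-1}(Cw)_P\ge0$ and $r_F=(Cw)_F-C_{FP}b_P\ge0$.

So a nonzero $r^k$ has a positive entry, necessarily outside $P_k$. The chain is therefore well defined, with $N\le n$. Also $t_1>0$, because $\nu^0=\mu>0$. At termination $b^N=w$, so $\alpha_N=\sigma_N=0$.

**Step 2: a monotone path.** Put $t_{N+1}=\infty$. On $[t_k,t_{k+1}]$ define
$$g(t)=tb^k-a^k,\qquad x(t)=\mu-C\big(tw-g(t)\big)=\nu^k-tr^k .$$
We check by induction that $t_{k+1}\ge t_k$, that $x\ge0$, and that the pieces join continuously.

Initially $x(0)=\mu$ and $g(0)=0$. If $x(t_k)\ge0$, the definition of $t_{k+1}$ gives $t_{k+1}\ge t_k$ and $x\ge0$ on $[t_k,t_{k+1}]$. For each $t$, the $k$th formula gives the unique $g$ supported on $P_k$ for which $x$ vanishes on $P_k$. At $t=t_{k+1}$ this $g$ has the same two properties for $P_{k+1}$. So consecutive formulas agree there.

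By Step 1, $g$ is nondecreasing and $x$ is nonincreasing. Thus
$$g\ge0,\qquad 0\le x\le\mu,\qquad g^Tx=0 .\tag{6}$$
Put $\beta=tw-g=a^k+t(w-b^k)$ and $z=C\beta=\mu-x$. Since $(a^k)^Tr^k=0$,
$$s(t):=\beta^TC\beta=\kappa_k+t^2\sigma_k^2 .$$
For $t>0$ define
$$q(t)=w^Tx(t)+\frac{1+s(t)}{2t}=\alpha_k+\frac{1+\kappa_k}{2t}-\frac{t\sigma_k^2}{2}.\tag{7}$$
This function is continuous and strictly decreasing from $\infty$ to $0$, and $q(t_k)=q_k$ for $1\le k\le N$.

**Step 3: the value of $B$.** Fix $q=q(t)$. By (6),
$$g^T\mu=g^Tz=(tw-\beta)^Tz=t(\bar\mu-w^Tx)-s .$$
With (7), this gives $t(q-\bar\mu)+g^T\mu=(1-s)/2$. For any $(p,\delta)\in\mathcal K$,
$$\begin{aligned}t\big(\Phi(p,\delta)-\bar\mu+q\big)&=(1-p)\,t(q-\bar\mu)+g^T\delta+\beta^T\delta\\&\le(1-p)\frac{1-s}2+\sqrt{p(1-p)s}\\&\le(1-p)\frac{1-s}2+\frac{p+(1-p)s}2=\frac12 .\end{aligned}$$
Now take
$$p^*=\frac{s}{1+s}\in(0,1),\qquad \delta^*=(1-p^*)z .\tag{8}$$
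By (6), $0\le\delta^*\le(1-p^*)\mu$. Also $\delta^{*T}C^{-1}\delta^*=p^*(1-p^*)$. So this point lies in $\mathcal K$, and it gives equality in both inequalities above. Hence
$$B(q)=\bar\mu-q+\frac1{2t}.$$
By (7), $u=1/(2t)$ is the positive root of $(1+\kappa_k)u^2-(q-\alpha_k)u-\sigma_k^2/4=0$. So $B(q)$ equals the right side of (1).

**Step 4: exactness and attainment.** In case (d), $\delta^*\ge0$ implies that $R=C-\delta^*\delta^{*T}/v$ has nonpositive off-diagonal entries. By (∗), $V=B$ and the supremum is attained.

In case (c), $V=B$ was proved in Section 5. If $w>0$, then $r^0=Cw>0$, so $z(t)>0$ and $\delta^*>0$. Lemma 8 then gives $n$ vectors with all $\gamma_k>0$, and $\omega_+=v$. The right side of (5) vanishes. So $Y$ itself is extremal, and it has $n+1$ atoms. This proves Theorem 2.

For Theorem 1(d), nonemptiness follows from Lemma 6 with $Y=\mu$, and $w=C^{-1}(Cw)\ge0$. Only the cases $w=0$ and $q\le0$ remain. If $w=0$, then $V=B=(-q)_+$. If $q\le0$, then $\Phi\le\bar\mu-pq\le\bar\mu-q=V$ on $\mathcal K$. ∎

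**Proof of Corollary 3.** The function $s(t)$ is continuous and nondecreasing, with $s(t_k)=s_k$.

Suppose $s_k\le s^*<s_{k+1}$, and take $t=\sqrt{s^*-\kappa_k}/\sigma_k$. Then $s(t)=s^*$, $q(t)=q^*$ and $p^*=1-\eta$. Evaluating $\Phi$ at the point (8) for any other $q$ gives $V(q)\ge V(q^*)-(1-\eta)(q-q^*)$. So $q^*$ is a minimizer.

Suppose instead that $s^*\ge s_N=\kappa_N$. By (1), the convex function $V(q)+(1-\eta)q$ has right derivative $1-\eta-\kappa_N/(1+\kappa_N)\ge0$ at $0$. So $0$ is a minimizer. ∎

## 7. Proof of Theorem 4

### Part 1

Take
$$\mu=\frac1{22}\begin{pmatrix}6\\5\\5\end{pmatrix},\qquad C=\frac1{242}\begin{pmatrix}4&-4&-4\\-4&15&-7\\-4&-7&15\end{pmatrix},\qquad w=\begin{pmatrix}25/6\\3\\1\end{pmatrix},\qquad q=2 .$$
Use the coordinates $u=x_1$, $s=x_2+x_3$, $d=x_2-x_3$. Since $C(2,1,1)^T=0$ and $(2,1,1)\mu=1$, every feasible law is supported on the plane $2u+s=1$. A nonnegative law on this plane is feasible exactly when
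$$11\,E(u^2,\ us,\ ud,\ s^2,\ d^2,\ sd)=(1,1,0,3,2,0).\tag{9}$$
On this plane $L:=w^Tx-q=u/6+d$, and $EL=1/22$.

**Parameters.** Let
$$\begin{aligned}f(\theta)&=9(2-3\theta^2)^3(1-2\theta^2)-\theta^2(1+\theta)^4\\&=486\theta^8-1216\theta^6-4\theta^5+1128\theta^4-4\theta^3-469\theta^2+72 .\end{aligned}$$
Since $f(0.59)>0>f(0.6)$, we can fix a root $\theta\in(0.59,0.6)$. Put
$$\tau=\frac{2-3\theta^2}{\theta(1+\theta)}\in(0.95,1.02),\qquad \lambda=\frac1{3\tau}<0.36 .$$
We have $\theta\tau-(1-\theta)=(1-2\theta^2)/(1+\theta)$, so the equation $f(\theta)=0$ reads
$$\theta^2\tau^2-\lambda^2=\theta\tau(1-\theta).\tag{10}$$

**A feasible law.** Put
$$s_\pm=\frac{\theta\tau\mp\lambda}{1-\theta},\qquad \rho_\pm=\frac12\Big(\frac1{1-\theta^2}\pm\frac{\lambda}{\theta(1-\theta)}\Big).$$
These numbers are positive, because $\lambda<\theta/(1+\theta)<\theta\tau$. In the coordinates $(u,s,d)$, place weight $1/(2s_\pm)$ at $(1,s_\pm,\pm s_\pm)$ and weight $\rho_\pm$ at $(0,1,\pm\theta)$. All four points correspond to vectors $x\ge0$.

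The weighted sums of $u^2,us,ud,s^2,d^2,sd$ are, respectively,
$$\frac{\theta\tau(1-\theta)}{\theta^2\tau^2-\lambda^2},\quad 1,\quad 0,\quad \frac{\theta\tau(1+\theta)+1}{1-\theta^2},\quad \frac{\theta\tau(1+\theta)+\theta^2}{1-\theta^2},\quad \frac{s_+-s_-}2+\frac{\lambda}{1-\theta}.$$
By (10) and the definitions, these equal $1,1,0,3,2,0$. Divide each point by its value of $2u+s$, and multiply its weight by $(2u+s)^2/11$. The new weights sum to $(4+4+3)/11=1$, and (9) holds. So this law is feasible.

**Optimality.** Put $G=\tau u+s$ and $H=\lambda u+d$. On the plane $2u+s=1$,
$$L=(2u+s)(u/6+d)=GH+(2-\tau)\,x_1\big[(1-\tfrac\lambda2)x_2-(1+\tfrac\lambda2)x_3\big].$$
For $x\ge0$ on this plane, it follows that
$$|L|\le\frac{\theta G^2+H^2/\theta}{2}+(2-\tau)\,x_1\big[(1-\tfrac\lambda2)x_2+(1+\tfrac\lambda2)x_3\big].$$
The expectation of the right side is determined by (9). The two "$+$" atoms satisfy $H=\theta G$ and $x_1x_3=0$. The two "$-$" atoms satisfy $H=-\theta G$ and $x_1x_2=0$. Equality therefore holds at all four atoms, so our law maximizes $E|L|$.

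For this law $EH^2=\theta^2EG^2$. Using (9), we obtain
$$\Gamma:=11\sup E|L|=\sqrt{(\tau^2+2\tau+3)\Big(2+\frac1{9\tau^2}\Big)}+2-\tau,\qquad V(2)=\frac{1+2\Gamma}{44}.$$

**No expression by radicals.** Suppose $V(2)$ were expressible by radicals. Then so would be $\tau$, which solves the quartic equation
$$\tau^2(\Gamma-2+\tau)^2=(\tau^2+2\tau+3)(2\tau^2+\tfrac19).$$
So would be $\theta$, which solves $(\tau+3)\theta^2+\tau\theta-2=0$. It therefore suffices to show that $f$ is irreducible with a nonsolvable Galois group.

Modulo 5,
$$f\equiv(\theta^3+4\theta+3)(\theta^5+3\theta^2+3\theta+4).$$
Neither factor has a root in $\mathbb F_5$. Suppose the quintic had a root $\zeta$ with minimal polynomial $\zeta^2-a\zeta+b$ over $\mathbb F_5$. Then $\zeta^5=a-\zeta$, and substitution gives $(3a+2)\zeta+a-3b+4=0$. This forces $a=1$ and $b=0$, which is impossible. So both factors are irreducible.

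The 2-adic Newton polygon of $f$ has vertices $(0,3),(2,0),(8,1)$. Hence $f$ has an irreducible factor of degree 6 over $\mathbb Q_2$. This excludes a factorization into degrees 3 and 5 over $\mathbb Q$, so $f$ is irreducible.

By Dedekind's theorem, the Galois group contains an element of cycle type $(3,5)$, hence a 5-cycle and a 3-cycle. It is primitive, because the imprimitive transitive groups of degree 8 lie in $S_2\wr S_4$ or $S_4\wr S_2$, whose orders are prime to 5. By Jordan's theorem, a primitive group with a 3-cycle contains the alternating group. So the Galois group is not solvable.

Finally, $B(2)$ is expressible by radicals by Proposition 5. Hence $V(2)<B(2)$. ∎

### Part 2

Let $T$ be the $4\times4$ tridiagonal matrix with diagonal entries 2 and neighbouring entries 1. Take
$$\mu=(10,1,1,10)^T,\qquad C=10^4\,T,\qquad w=(1,1,1,1)^T,\qquad q=1 .$$
The instance is feasible by (F1) and Lemma 7.

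We have $T^{-1}\mu=(29,-8,-8,29)^T/5$, so $\kappa:=\mu^TC^{-1}\mu=0.01128$. The point $p=\kappa/(1+\kappa)$, $\delta=(1-p)\mu$ lies in $\mathcal K$. It gives $B(1)\ge22-p>22-0.012$.

To bound $V$, we use Horn's inequality, which is the Motzkin–Straus theorem [14] for the 5-cycle:
$$(z_0+\dots+z_4)^2\ge4(z_0z_1+z_1z_2+z_2z_3+z_3z_4+z_4z_0)\qquad(z\ge0).$$
Let $X$ be feasible, $S=\sum X_i$ and $A=\{S>1\}$. Apply the inequality to $z=(1200\cdot1_A,X_1,\dots,X_4)$ and take expectations. The prescribed moments give
$$E\big[S^2-4(X_1X_2+X_2X_3+X_3X_4)\big]=20400 .$$
Also $E[1_A(X_1+X_4-X_2-X_3)]\ge19-2=17$. Therefore
$$1200^2P(A)-2\cdot1200\cdot17+20400\ge0,$$
so $P(A)\ge17/1200$. Since $E(S-1)_+\le22-P(A)$, we conclude that $V(1)<22-0.014<B(1)$. ∎
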